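\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{Optimal families for the isoperimetric problem in Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $r$--subsets of $[n]$ are adjacent in the Johnson graph if they share $r-1$ elements. A folklore conjecture recorded by Bollob\'as and Leader predicts that the vertex boundary in this graph is minimized by the balls $\{X:|X\cap[k]|\ge l\}$, completed with part of the next layer.

We prove the analogue of Harper's theorem for the middle layers of the Boolean lattice: for $n=2r$ and $n=2r+1$, the balls with $k\in\{r,r+1\}$ have minimum boundary, and they are unique with this property apart from trivial cases. For general $n\ge 2r$ and $r\to\infty$ we determine the isoperimetric function asymptotically, down to exponentially small densities, and so prove the conjecture up to a factor $1+o(1)$ in that range. We also show that its literal form is false for every $r\ge4$. The counterexample comes from an extremal family for the Kruskal--Katona theorem.
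\end{abstract}

\tableofcontents

\section{Introduction}

Harper's theorem \cite{Har66} states that a Hamming ball has the smallest vertex boundary among the subsets of the Boolean cube with its cardinality. The Kruskal--Katona theorem \cite{Kat,Kru} solves the corresponding problem between two consecutive layers of the cube, by minimizing the lower shadow $\Delta(S)$. Here we study the problem inside one layer.

Throughout, $r,s\ge1$, $n=r+s$ and $N=\binom nr$. The \emph{Johnson graph} $J(n,r)$ has vertex set $\binom{[n]}r$, two sets being adjacent if they have $r-1$ common elements. For $S\subseteq\binom{[n]}r$, let $\Gamma(S)$ be the family of sets at distance at most one from $S$, and let $\partial S=\Gamma(S)\setminus S$ be its \emph{boundary}. The isoperimetric problem asks for
\[
\mu_{n,r}(a)=\min\{|\partial S|:|S|=a\},
\]
and a family attaining this minimum is \emph{optimal}. The problem appears in the survey of Leader \cite{Lea}, and Harper \cite{Har04} attributes it to Shapozenko. Serra and Vena \cite{SV} name it as the motivation for their study of the extremal families for the Kruskal--Katona theorem.

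The natural candidates are the families
\[
B_{k,l}=\Big\{X\in\tbinom{[n]}r:|X\cap[k]|\ge l\Big\}.
\]
We call $B_{k,l}$ a \emph{ball} if it is neither empty nor all of $\binom{[n]}r$. In that case $\Gamma(B_{k,l})=B_{k,l-1}$. For $k=r$ these are the metric balls of $J(n,r)$. A family $C$ is \emph{layered} if $B_{k,l}\subseteq C\subseteq B_{k,l-1}$ for some $l$ and some $1\le k\le n-1$. Bollob\'as and Leader \cite{BL} recorded the following folklore conjecture, which we quote in the form given in \cite{CEK}.

\begin{conjecture}\label{conj}
Let $r\le n/2$. For every cardinality there is an optimal layered family, with $r\le k\le n-r$ and $1\le l\le r$.
\end{conjecture}

They singled out the middle layer $n=2r$, where the metric balls should be optimal. Christofides, Ellis and Keevash \cite{CEK} proved that
\begin{equation}\label{eq:cek}
\mu_{n,r}(\alpha N)\ge\frac15\sqrt{\frac n{rs}}\,\alpha(1-\alpha)N,
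\end{equation}
which has the right order when $\alpha$ stays away from $0$ and $1$. Diego, Serra and Vena \cite{DSV} settled the case $r=2$, and many fixed cardinalities when $n$ is large. Harper \cite{Har99} solved the continuous limit of the problem for Hamming graphs, and Lin, Wang, Zhang and Zhou \cite{LWZZ} transferred his inequality to $J(n,r)$ by ordering the $r$--sets, a comparison which is suited to $n$ much larger than $r$.

We prove that the balls are optimal in the middle layers, that Conjecture~\ref{conj} is asymptotically true in general, and that it is not exactly true. All the positive results come from one lemma, which we state first. It is convenient to index the balls as
\[
R_{i,j}=B_{r-i+j,\;r-i+1}\qquad(1\le i\le r,\ 1\le j\le s).
\]
They increase with $i$ and with $j$, and the same formula gives $\binom{[n]}r$ if $i=r+1$ or $j=s+1$.

For $x<y$, the shift $T_{xy}$ replaces $y$ by $x$ in each member of $S$ for which the result is an $r$--set outside $S$. It preserves $|S|$ and satisfies
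\begin{equation}\label{eq:shift}
\Gamma(T_{xy}S)\subseteq T_{xy}\Gamma(S),
\end{equation}
see \cite[Section 2]{DSV}. So every cardinality has an optimal family which is \emph{shifted}, that is, fixed by all the shifts.

For a family $S$ we always write $a=|S|$ and $c=|\Gamma(S)|$. Let $p\ge1$ and $q\ge0$. A \emph{$(p,q)$--splitting} of $S$ consists of families $S^-\subset S\subset S^+$, of cardinalities $a^-$ and $a^+$, and of numbers $c^\pm\ge|\Gamma(S^\pm)|$, such that
\begin{gather}
a^-<a<a^+\le c^-\le c\le c^+,\label{eq:order}\\
(q+1)(a-a^-)=p(a^+-a),\qquad q(c-c^-)=(p+1)(c^+-c).\label{eq:split}
\end{gather}
Its \emph{width} is $(a^+-a)+(c-c^-)$. By \eqref{eq:order}, the width is at most $c-a$.

\begin{lemma}\label{lem:key}
Let $S$ be shifted, with $0<|S|<N$. There are $1\le i_0\le i_1\le r$ and $1\le j_0\le j_1\le s$ such that $R_{i_0,j_0}\subseteq S$ and the following hold.
\begin{enumerate}[label=(\roman*)]
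\item (right splitting) $S$ has an $(i_0,s-j_1)$--splitting with $S^+\setminus S\subseteq R_{i_0+1,j_1}\setminus R_{i_0,j_1}$ and $S\setminus S^-\subseteq R_{i_0,j_1}$. If $j_1\ge2$ then $S^-\ne\emptyset$.
\item (left splitting) $S$ has a $(j_0,r-i_1)$--splitting with $S^+\setminus S\subseteq R_{i_1,j_0+1}\setminus R_{i_1,j_0}$ and $S\setminus S^-\subseteq R_{i_1,j_0}$. If $i_1\ge2$ then $S^-\ne\emptyset$.
\item Either $(i_1,j_1)=(i_0,j_0)$ and $S=R_{i_0,j_0}$, or else $i_1>i_0$, $j_1>j_0$ and the sum of the two widths is at most $c-a$.
\end{enumerate}
\end{lemma}

By \eqref{eq:split}, the point $(a,c)$ lies above the chord joining $(a^-,c^-)$ and $(a^+,c^+)$ by a definite amount. Therefore the isoperimetric profile cannot be touched from below by a curve which bends too little. This is how we use the lemma, and it does not require the optimal families to be nested.

The two splittings are modelled on the generating set and pushing--pulling exchanges of Ahlswede and Khachatrian \cite{AK97,AK99}; see \cite{ZW} for the former applied to pairs of families. The comparison with a curve is in the spirit of the two--point inequalities in \cite{Bob,CEK}, and of the differential inequalities for isoperimetric profiles of Bavard and Pansu \cite{BP}.

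For $n\in\{2r,2r+1\}$, consider the chain $\emptyset=H_0\subset H_1\subset\dots\subset H_n=\binom{[n]}r$ given by
\[
H_{2t-1}=B_{r,\,r+1-t}=R_{t,t},\qquad H_{2t}=B_{r+1,\,r+1-t}=R_{t,t+1}.
\]
Thus $H_{2t+1}$ is the metric ball of radius $t$, and $\Gamma(H_m)=H_{m+2}$ for $m\ge1$. Put $\beta_m=|H_m|$, with $\beta_m=N$ for $m\ge n$. Let $\Psi:[0,N]\to[0,N]$ be linear on each interval $[\beta_m,\beta_{m+1}]$, with $\Psi(\beta_m)=\beta_{m+2}$ for all $m\ge0$. Our main result is the following.

\begin{theorem}\label{thm:mid}
Let $r\ge3$ and $n\in\{2r,2r+1\}$. Every nonempty $S\subseteq\binom{[n]}r$ satisfies
\[
|\Gamma(S)|\ge\Psi(|S|).
\]
In particular every $H_m$ is optimal and, for all $t\ge 0$,
\[
|S|\ge\sum_{i=0}^{t}\binom ri\binom{n-r}i\quad\Longrightarrow\quad|\Gamma(S)|\ge\sum_{i=0}^{t+1}\binom ri\binom{n-r}i.
\]
\end{theorem}

By iteration, $H_m$ also minimizes the size of the $d$--neighbourhood for every $d$. When $n=2r$, a $t$--intersecting family is at distance at least $t$ from the family of its complements, so it has at most $\beta_{r-t+1}$ members. Hence Theorem~\ref{thm:mid} contains the case $n=2r$ of the complete intersection theorem \cite{AK97}, and with it the $4m$--conjecture of Erd\H os, Ko and Rado.

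We also determine the optimal families for the cardinalities $\beta_m$, except for the trivial ones with $\Gamma(H_m)=\binom{[n]}r$.

\begin{theorem}\label{thm:uni}
Let $r\ge3$, $n\in\{2r,2r+1\}$ and $1\le m\le n-3$. Up to automorphisms of $J(n,r)$, the only optimal family of cardinality $\beta_m$ is $H_m$.
\end{theorem}

In the other layers the best value of $k$ depends on the cardinality. Let $I(\alpha)$ be the value of the standard normal density at its $\alpha$--quantile, and let $D(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. For $\sigma\in[0,1]$ and $0<x<y<1$ put
\[
\omega=\frac{\sigma x+y}{1+\sigma},\qquad h_\sigma(x,y)=D(x\|\omega)+\frac1\sigma D(y\|\omega),\qquad L(x,y)=\frac{y(1-x)}{x(1-y)},
\]
where $h_0(x,y)=D(x\|y)$. For $0<t<\sup h_\sigma$, let
\[
\Lambda_\sigma(t)=\min\{L(x,y):0<x<y<1,\ h_\sigma(x,y)=t\}.
\]

\begin{theorem}\label{thm:asy}
Let $r\to\infty$ and $s\ge r$, and let $a=\alpha N$ be an integer with $0<a<N$.
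\begin{enumerate}[label=(\roman*)]
\item If $\alpha(1-\alpha)=e^{-o(r)}$, then
\[
\mu_{n,r}(a)\sim2\sqrt{\frac n{rs}}\,I(\alpha)N.
\]
\item Let $r/s\to\sigma$ and fix $0<t<\sup h_\sigma$. If $\alpha=e^{-(t+o(1))r}$, then $\mu_{n,r}(a)\sim(\Lambda_\sigma(t)-1)a$. If $1-\alpha=e^{-(t+o(1))r}$, then $\mu_{n,r}(a)\sim(1-1/\Lambda_\sigma(t))(N-a)$.
\end{enumerate}
In each case the value is attained asymptotically by layered families with $r\le k\le n-r$ and $1\le l\le r$.
\end{theorem}

If $r\to\infty$ and $r/s\to\sigma$, then $r^{-1}\log N\to\sup h_\sigma$, which is infinite for $\sigma=0$. So, by passing to subsequences, we obtain a uniform asymptotic form of the conjecture.

\begin{corollary}\label{cor}
For every $\eps>0$ there is $r_0$ with the following property. If $r_0\le r\le n/2$ and $\min\{a,N-a\}\ge\max\{N^\eps,\eps^rN\}$, then some family $C$ of the form in Conjecture~\ref{conj} has $|C|=a$ and $|\partial C|\le(1+\eps)\mu_{n,r}(a)$.
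\end{corollary}

Part (iii) of Lemma~\ref{lem:key} yields exact solutions outside the middle layers as well.

\begin{theorem}\label{thm:dense}
For every $\alpha\in(0,1)$ and $\eps>0$ there is $r_0$ such that, whenever $r_0\le r\le n/2$, some ball with cardinality between $(\alpha-\eps)N$ and $(\alpha+\eps)N$ is optimal.
\end{theorem}

Nevertheless, layered families do not solve the problem for all cardinalities.

\begin{proposition}\label{prop:false}
For every $r\ge4$ and all sufficiently large $n$, there is a cardinality for which no layered family is optimal. In particular, Conjecture~\ref{conj} is false.
\end{proposition}

We assume Lemma~\ref{lem:key} in the next two sections. Section~\ref{sec:mid} deduces Theorem~\ref{thm:mid}. Section~\ref{sec:all} proves Theorems~\ref{thm:asy} and~\ref{thm:dense}, and ends with the example for Proposition~\ref{prop:false}. The lemma is proved in Section~\ref{sec:key}, and Theorem~\ref{thm:uni} in Section~\ref{sec:uni}. Section~\ref{sec:final} lists what remains open.

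\section{Harper's theorem in the middle layers}\label{sec:mid}

In this section $r\ge3$ and $s\in\{r,r+1\}$. Put
\[
w_m=\beta_{m+1}-\beta_m=\binom r{\lceil m/2\rceil}\binom{s-1}{\lfloor m/2\rfloor},\qquad p_m=\Big\lceil\frac m2\Big\rceil,\qquad q_m=\Big\lfloor\frac{n-m-1}2\Big\rfloor.
\]
Then $p_{m+2}=p_m+1$, $q_{m+2}=q_m-1$ and
\begin{equation}\label{eq:ratio}
\frac{w_m}{w_{m-1}}=\frac{q_m+1}{p_m}\qquad(1\le m\le n).
\end{equation}
We have $p_m+q_m\ge r-1$, with equality only if $n=2r$ and $m$ is even. The sequence $w_m$ is log--concave and satisfies $w_m=w_{n-1-m}$. Hence $\beta_m+\beta_{n-m}=N$, and $\Psi$ is concave. On $[0,\beta_{n-2}]$ the function $\Psi$ is strictly increasing, and its graph is invariant under $(x,y)\mapsto(N-y,N-x)$. It follows that
\begin{equation}\label{eq:sym}
\Psi(N-\Psi(x))\ge N-x\qquad(0\le x\le N).
\end{equation}

Given $p\ge1$ and $q\ge0$, define for $0\le u\le v\le N$
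\[
a(u,v)=\frac{(q+1)u+pv}{p+q+1},\qquad G(u,v)=(p+1)\Psi(v)+q\Psi(u)-(p+q+1)\Psi(a(u,v)).
\]
If $u<v$, and $\lambda^-,\lambda^+$ are the mean slopes of $\Psi$ on $[u,a(u,v)]$ and on $[a(u,v),v]$, then
\begin{equation}\label{eq:slopes}
G(u,v)=(p+1)\big(v-a(u,v)\big)\big(\lambda^+-\kappa(p,q)\lambda^-\big),\qquad\text{where }\kappa(p,q)=\frac{pq}{(p+1)(q+1)}.
\end{equation}
By \eqref{eq:ratio}, for $1\le m\le n-3$ the slope of $\Psi$ is multiplied by $\kappa(p_m,q_m)$ as we pass $\beta_m$.

\begin{lemma}\label{lem:num}
Let $1\le m\le n-3$, $1\le p\le p_m$ and $0\le q\le q_m$.
\begin{enumerate}[label=(\roman*)]
\item If $0\le u<v\le\Psi(u)$ and $a(u,v)=\beta_m$, then $G(u,v)\ge0$. The inequality is strict if $(p,q)\ne(p_m,q_m)$.
\item $G(\beta_{m-1},\beta_{m+1})\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $q_m\ge1$. If $u\ge\beta_{m-1}$ and $v\le\beta_{m+1}$, then (i) follows from \eqref{eq:slopes} and the monotonicity of $\kappa$.

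Suppose that $u<\beta_{m-1}$. Since $\beta_m<v\le\Psi(u)$, we can write $u=\beta_{m-1}-\xi w_{m-2}$ and $v=\beta_m+\tau w_m$, with $\xi,\tau>0$ and $\xi+\tau\le1$. Put
\[
\rho=\frac{w_{m-2}}{w_{m-1}},\qquad\rho'=\frac{w_m}{w_{m+1}},\qquad\theta=\frac{\tau p}{p_m}\le1-\xi.
\]
The condition $a(u,v)=\beta_m$ reads $\theta(q_m+1)=(q+1)(1+\xi\rho)$. Therefore
\[
\frac{G(u,v)}{w_{m+1}}=\frac{p+1}{p_m+1}\tau q_m-q(1+\xi\rho')\ge\theta q_m-q(1+\xi\rho')\ge\xi\big[(q+1)(1+\rho)-q(1+\rho')\big]\ge0.
\]
The last step uses $(q_{m-1}+1)(1+\rho)=q_{m-1}(1+\rho')$ and $q\le q_{m-1}$. The first inequality is strict if $p<p_m$, and the last one if $q<q_m$.

Suppose that $v>\beta_{m+1}$. Now $u=\beta_m-\tau w_{m-1}$ and $v=\beta_{m+1}+\xi w_{m+1}$, again with $\xi,\tau>0$ and $\xi+\tau\le1$. Put
\[
\rho=\frac{w_{m+1}}{w_m},\qquad\rho'=\frac{w_{m+3}}{w_{m+2}},\qquad\theta=\frac{\tau(q+1)}{q_m+1}\le1-\xi.
\]
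Then $\theta p_m=p(1+\xi\rho)$, and
\begin{align*}
\frac{G(u,v)}{w_{m+2}}=(p+1)(1+\xi\rho')-\frac q{q_m}\tau(p_m+1)&\ge(p+1)(1+\xi\rho')-\theta(p_m+1)\\
&\ge\xi\big[(p+1)(1+\rho')-p(1+\rho)\big]\ge0,
\end{align*}
because $(p_{m+1}+1)(1+\rho')=p_{m+1}(1+\rho)$ and $p\le p_{m+1}$. The first inequality is strict if $q<q_m$, and the last one if $p<p_m$. This proves (i).

For (ii), we bound $\Psi$ from above by its right tangent at $\beta_{m-1}$ and get
\begin{align*}
G(\beta_{m-1},\beta_{m+1})&\ge(p+1)(w_{m+1}+w_{m+2})-p\frac{w_{m+1}}{w_{m-1}}(w_{m-1}+w_m)\\
&=w_{m+1}(p_m+q_m+1)\Big(\frac{p+1}{p_m+1}-\frac p{p_m}\Big)\ge0.\qedhere
\end{align*}
\end{proof}

The next lemma shows that one of the two splittings is always compatible with $\Psi$.

\begin{lemma}\label{lem:choice}
Let $S$ be a shifted family which is not one of the $H_m$ and satisfies $a+c\le N$. Then one of the splittings of Lemma~\ref{lem:key} has $S^-\ne\emptyset$ and
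\begin{equation}\label{eq:two}
(p+1)\Psi(a^+)+q\max\{\Psi(a^-),a^+\}\ge(p+q+1)\Psi(a).
\end{equation}
If $a=\beta_m$ and equality holds, then $n=2r$, $m=2j_0$ and $j_0\le i_0\le i_1=j_0+1$.
\end{lemma}

\begin{proof}
If $j_0\le i_0$ we take the left splitting. As $S$ is not in the chain, Lemma~\ref{lem:key}(iii) gives $i_1\ge j_0+1$, so $p+q\le r-1$. If $i_0<j_0$ we take the right splitting. For the same reason $j_1\ge i_0+2$, so $p+q\le s-2$. In both cases $S^-\neq\emptyset$, $p+q\le r-1$ and $H_{2p-1}=R_{p,p}\subseteq S$.

Let $\beta_m\le a<\beta_{m+1}$. Then $m\ge2p-1$, so $p\le p_m$. From $2\beta_m<a+c\le N$ we get $2m<n$, and in particular $m+1\le n-3$.

\medskip\noindent\textbf{Case 1: $q\le q_{m+1}$, or $a=\beta_m$ and $q\le q_m$.}
Let $(u,v)$ be the last point with $v\le\Psi(u)$ on the segment from $(a,a)$ to $(a^-,a^+)$. Then $a(u,v)=a$, and $u<v$ because $\Psi(a)>a$. Either $u=a^-$ or $\Psi(u)=v\le a^+$. So the left side of \eqref{eq:two} exceeds the right side by at least $G(u,v)$.

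If $a=\beta_m$, we apply Lemma~\ref{lem:num}(i). Equality requires $(p,q)=(p_m,q_m)$. This forces $n=2r$, $m=2p$ and $p+q=r-1$, so we are using the left splitting and $i_1=j_0+1$.

Otherwise $q\le q_{m+1}$, and Lemma~\ref{lem:num} applies to both $m$ and $m+1$. The function $G$ is concave on the convex polygon
\[
\{(u,v):0\le u\le v\le\Psi(u),\ \beta_m\le a(u,v)\le\beta_{m+1}\},
\]
since $\Psi(a(u,v))$ is affine there. Each vertex of the polygon either has $a(u,v)\in\{\beta_m,\beta_{m+1}\}$, or is one of $(\beta_{m-1},\beta_{m+1})$ and $(\beta_m,\beta_{m+2})$. By Lemma~\ref{lem:num} and $G(u,u)=0$, we have $G\ge0$ at the vertices, and hence on the polygon.

\medskip\noindent\textbf{Case 2: Case 1 does not hold.}
Then $q>q_{m+1}$, so $q\ge q_m$, and this is strict if $a=\beta_m$. We show that the splitting is short, and deduce that $G(a^-,a^+)\ge0$.

Put $(t,b)=(j_1-1,r)$ for the right splitting and $(t,b)=(i_1-1,s)$ for the left one. Then $p\le t$ and $q=n-b-1-t\le q_{2t}$. Hence $q_{2t}>q_{m+1}$, which gives
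\[
2t\le m\le r,\qquad p\le t\le\lfloor m/2\rfloor\le q_m\le q.
\]
Counting the family which contains $S^+\setminus S$ in Lemma~\ref{lem:key}, we get $a^+-a\le W(p)$, where
\[
W(x)=\binom{x+q}x\binom{b-x+t}t.
\]
For $x<t$ we have $q(b-x)\ge t(x+1)$, which is equivalent to $W(x+1)\ge W(x)$. Thus
\begin{equation}\label{eq:short}
a^+-a\le W(t)=\binom{n-b-1}t\binom bt\le w_{2t}\le w_m,\qquad a-a^-\le\frac{p_m}{q_m+1}w_m=w_{m-1}.
\end{equation}
Moreover, for any index $m'$ with $p\le\min\{p_{m'},q_{m'}\}$, the bound $p+q\le r-1\le p_{m'}+q_{m'}$ gives
\begin{equation}\label{eq:kappa}
\kappa(p,q)\le\kappa(p,p_{m'}+q_{m'}-p)\le\kappa(p_{m'},q_{m'}).
\end{equation}

If $a^+\le\beta_{m+1}$, then $\beta_m$ is the only possible breakpoint of $\Psi$ in $(a^-,a^+)$. So \eqref{eq:slopes} and \eqref{eq:kappa} give $G(a^-,a^+)\ge0$. This covers $a=\beta_m$, and then the inequality is strict. Indeed, equality in \eqref{eq:kappa} with $q>q_m$ would need $p=q_m<q=p_m$. But then $p_m+q_m=r-1$, so $m$ is even and $p_m=m/2\le q_m$.

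If $a^+>\beta_{m+1}$, then $\beta_m+\beta_{m+1}<a+c\le N$, so $2m+2\le n$. Hence $w_{m-1}\le w_m\le w_{m+1}$ and $p\le\lfloor m/2\rfloor\le q_{m+1}$. Consider $G(a^-+x,a^++x)$ for $\beta_m-a\le x\le\beta_{m+1}-a$. This is a concave function of $x$. By \eqref{eq:short}, at either endpoint the translated interval has a single breakpoint in its interior, so the function is nonnegative there by \eqref{eq:slopes} and \eqref{eq:kappa}. It is therefore nonnegative at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
Suppose that the maximum $e$ of $\Psi(|S|)-|\Gamma(S)|$ over the nonempty families is positive. Take a shifted maximizer $S$ of least cardinality. It is not one of the $H_m$.

We claim that $a+c\le N$. Otherwise $T=\binom{[n]}r\setminus\Gamma(S)$ satisfies $0\le N-\Psi(a)<|T|<a$ and $|\Gamma(T)|\le N-a$. By \eqref{eq:sym}, the concave function $\Psi(x)-x$ is at least as large at $N-\Psi(a)$ as at $a$, and so the same holds at $|T|$. This gives $\Psi(|T|)-|\Gamma(T)|\ge e$, against the choice of $S$.

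Now take the splitting of Lemma~\ref{lem:choice}. The choice of $S$ and \eqref{eq:order} give
\[
c^+\ge\Psi(a^+)-e,\qquad c^->\max\{\Psi(a^-),a^+\}-e.
\]
By \eqref{eq:split} we have $(p+q+1)c=(p+1)c^++qc^-$. If $q>0$, then \eqref{eq:two} yields $c>\Psi(a)-e$. If $q=0$, the same follows from $c=c^+$ and $\Psi(a^+)>\Psi(a)$. This contradicts $c=\Psi(a)-e$.
\end{proof}

\section{The isoperimetric function in general layers}\label{sec:all}

Until Subsection~\ref{sub:ex} we let $r\to\infty$ with $s\ge r$, and \emph{all cardinalities and widths are divided by $N$}.

For a given $k$, let $\pi_l$ be the density of the layer $\{X:|X\cap[k]|=l\}$. If $k=r-i+j$, then
\begin{equation}\label{eq:layer}
\pi_{r-i}=\binom ri\binom sj\Big/\binom n{i+s-j},\qquad\frac{\pi_{r-i-1}}{\pi_{r-i}}=\frac{(r-i)(s-j)}{(i+1)(j+1)}.
\end{equation}
In particular the sequence $\pi_l$ is log--concave. The upper bounds come from the following construction.

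\begin{lemma}\label{lem:layered}
Let $l\to\infty$ and $k-l\to\infty$. Let $\alpha=|B_{k,l}|+\theta\pi_{l-1}$ be a multiple of $1/N$, with $0\le\theta\le1$. There is $C$ with $B_{k,l}\subseteq C\subseteq B_{k,l-1}$, $|C|=\alpha$ and $|\Gamma(C)|\le|B_{k,l-1}|+(\theta+o(1))\pi_{l-2}$.
\end{lemma}

\begin{proof}
We may assume $\theta>0$. Put $t=l-1$, and add sets of the next layer to $B_{k,l}$ in the colex order of their traces on $[k]$. The traces used form an initial segment $A$ of $\binom{[k]}t$, of relative density $\theta+o(1)$. It suffices to show that $\Delta(A)$ has relative density at most $\theta+o(1)$.

Let $X_0$ be the last member of $A$. Choose $X\in\binom{[k]}t$ and $x\in X$ uniformly. If $X\setminus\{x\}\in\Delta(A)$ but $X\notin A$, then $X_0$ lies between $X$ and a set obtained from $X$ by decreasing $x$. So $X$ and $X_0$ agree above $x$. The probability that $X$ contains the $d$ largest elements of $X_0$ is at most $(t/k)^d$. Hence the two densities differ by at most $\frac1t\sum_{d\ge0}(t/k)^d=\frac1t+\frac1{k-t}=o(1)$.
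\end{proof}

The lower bounds come from the next lemma.

\begin{lemma}\label{lem:touch}
Let $\Phi:[0,1]\to[0,1]$ be strictly increasing and $C^1$, with $\Phi(0)=0$. Suppose that some family has $c<\Phi(a)$, and let $S$ be a shifted family which maximizes $\Phi(a)-c$. Then $S$ is optimal and $0<a<1$. For a $(p,q)$--splitting of $S$ of width $w$, put $U=a^+-a$ and $V=a-a^-$, and let $\lambda^+$ be the mean slope of $\Phi$ on $[a,a^+]$. Then $q\ge1$ and
\begin{gather}
\frac1p+\frac1q\le\frac1{\lambda^+}\int_0^1\big(\Phi'(a-\tau V)-\Phi'(a+\tau U)\big)\,d\tau,\label{eq:bend}\\
U+\lambda^+V\le w\le c-a<\Phi(a)-a.\label{eq:width}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\lambda^-$ be the mean slope of $\Phi$ on $[a^-,a]$. By maximality, $c^+-c\ge\lambda^+U>0$ and $c-c^-\le\lambda^-V$. So \eqref{eq:split} gives $q\ge1$ and
\[
\lambda^-V\ge c-c^-\ge\Big(1+\frac1p\Big)\Big(1+\frac1q\Big)\lambda^+V.
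\]
Both inequalities follow, as the integral in \eqref{eq:bend} equals $\lambda^--\lambda^+$.
\end{proof}

\subsection{The Gaussian range}

Put $\delta=2\sqrt{n/(rs)}$. We recall that $I''=-1/I$, that $|I'(x)|\le\sqrt{2\log(1/x)}$ for $x\le1/2$, and that $I(x)=I(1-x)\sim x\sqrt{2\log(1/x)}$ as $x\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:asy}(i)]
For the upper bound take $k=\lfloor n/2\rfloor$. For $l=r/2+d$ with $d=o(r)$, \eqref{eq:layer} gives
\[
\log(\pi_{l-1}/\pi_l)=(1+o(1))\,\delta^2(d+O(1)).
\]
Summing this relation and using log--concavity, we get $\pi_l\sim\delta I(|B_{k,l}|)$. Indeed, for bounded $\delta d$ this is the local limit theorem. For $\delta|d|\to\infty$, the smaller tail at $l$ is asymptotic to $\pi_l/(\delta^2|d|)$ and its logarithm is asymptotic to $-\delta^2d^2/2$. By the hypothesis on $\alpha$, the index $l$ with $|B_{k,l}|\le\alpha<|B_{k,l-1}|$ has $d=o(r)$. So $\pi_{l-2}\sim\pi_{l-1}\sim\delta I(\alpha)$, and Lemma~\ref{lem:layered} gives $|\partial C|\le(1+o(1))\delta I(\alpha)$.

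For the lower bound fix $0<\theta<1$. Put $\eps_r=\alpha(1-\alpha)/r$, $\tilde x=\eps_r+(1-2\eps_r)x$ and
\begin{equation}\label{eq:phi0}
\Phi_0(x)=x+\theta\delta\big(I(\tilde x)-I(\eps_r)\big).
\end{equation}
We claim that, for large $r$, every family has $c\ge\Phi_0(a)$. This suffices, since $I(\tilde\alpha)\ge I(\alpha)$ and $I(\eps_r)=o(I(\alpha))$.

Suppose not, and apply Lemma~\ref{lem:touch} to $\Phi_0$ and to either splitting of Lemma~\ref{lem:key}. Uniformly on $[\eps_r,1-\eps_r]$ we have $\delta|I'|=o(1)$. Hence $\Phi_0'=1+o(1)$, and $U+V\le(1+o(1))w=O(\delta I(\tilde a))$. It follows that $I(\tilde x)\sim I(\tilde a)$ for $x\in[a^-,a^+]$. Now \eqref{eq:bend} gives
\begin{equation}\label{eq:gauss}
\frac1p+\frac1q\le(1+o(1))\frac w2\max_{[a^-,a^+]}|\Phi_0''|\le(1+o(1))\frac{w\delta}{2I(\tilde a)}.
\end{equation}
On the other hand, the left sides for the two splittings add up to
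\begin{equation}\label{eq:sum}
\frac1{i_0}+\frac1{r-i_1}+\frac1{j_0}+\frac1{s-j_1}\ge\frac4r+\frac4s=\delta^2.
\end{equation}
Each width is at most $\theta\delta I(\tilde a)$, so $\delta^2\le(\theta+o(1))\delta^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix a smooth function $\chi\ge0$ with $\chi(\alpha)=1$ and with compact support in $(0,1)\cap(\alpha-\eps,\alpha+\eps)$. Fix $\zeta>0$ such that
\[
(I+\zeta\chi)\big(1/I+\zeta\|\chi''\|_\infty\big)\le3/2
\]
on this support, and then $0<\theta<1$ such that $\theta I(\alpha)+\zeta>I(\alpha)$. Let $\Phi=\Phi_0+\zeta\delta\chi$, with $\Phi_0$ as in \eqref{eq:phi0}.

By Theorem~\ref{thm:asy}(i), for large $r$ some family of density $\alpha+o(1)$ has $c<\Phi(a)$. Let $S$ be the optimal family of Lemma~\ref{lem:touch}. Since $c\ge\Phi_0(a)$ for all families, the density $a$ of $S$ lies in the support of $\chi$. As in \eqref{eq:gauss}, each splitting satisfies
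\[
\frac1p+\frac1q\le(1+o(1))\frac{w\delta}2\Big(\frac1{I(a)}+\zeta\|\chi''\|_\infty\Big).
\]
If $S$ is not a ball, then by Lemma~\ref{lem:key}(iii) the two widths add up to at most $(1+o(1))\delta(I(a)+\zeta\chi(a))$. Then \eqref{eq:sum} gives $\delta^2\le(3/4+o(1))\delta^2$, which is false. So $S$ is a ball.
\end{proof}

\subsection{Exponentially small densities}

Let $r/s\to\sigma$, and write $h=h_\sigma$ and $\Lambda=\Lambda_\sigma$. On the triangle $0<x<y<1$, the partial derivatives of $h$ are
\[
h_x=-\log\frac{\omega(1-x)}{x(1-\omega)}<0,\qquad h_y=\frac1\sigma\log\frac{y(1-\omega)}{\omega(1-y)}>0,
\]
with the limiting value $h_y=\frac{y-x}{y(1-y)}$ if $\sigma=0$. Suppose that $(i/r,1-j/s)$ tends to a point $(x,y)$ of the triangle. Then the ratio in \eqref{eq:layer} tends to $L(x,y)>1$, so the outermost layer of $R_{i,j}$ is its largest one. Stirling's formula gives
\begin{equation}\label{eq:ld}
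|R_{i,j}|=e^{-(h(x,y)+o(1))r}.
\end{equation}

We need some properties of $\Lambda$. As $x$ increases to $y$, both $h$ and $\log L$ decrease to $0$. Hence $\Lambda$ is increasing and $\Lambda(0^+)=1$. Since $\omega$ minimizes $D(x\|\cdot)+\sigma^{-1}D(y\|\cdot)$, we have $h\le D(x\|y)$. So $h\to0$ at the boundary of the triangle as long as $L$ stays bounded. It follows that the minimum defining $\Lambda(t)$ is attained, and that the minimizers stay in a compact set when $t$ does.

At a minimizer there is a Lagrange multiplier $\eta>0$ with
\begin{equation}\label{eq:lag}
\eta h_x=-\frac1{x(1-x)},\qquad\eta h_y=\frac1{y(1-y)}.
\end{equation}
Decreasing $x$ from a minimizer raises $\log L$ at $\eta$ times the rate at which it raises $h$. So $\log\Lambda$ is locally Lipschitz and, by compactness, for each $t$ there is a minimizer $(x,y)$ whose multiplier satisfies
\begin{equation}\label{eq:dini}
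\limsup_{t',t''\to t}\frac{\log\Lambda(t'')-\log\Lambda(t')}{t''-t'}\le\eta.
\end{equation}

For $\lambda>1$ and $P,Q\ge0$ not both zero, put
\[
(\bar u,\bar v)=\frac{\lambda-1}{P+\lambda Q}\,(P,Q),\qquad F(P,Q,\lambda)=\frac1{P+Q}\int_0^1\log\frac{1+\tau\bar u}{1-\tau\bar v}\,d\tau.
\]
The function $F$ is strictly increasing in $\lambda$. Writing $g=\tau(\lambda-1)$, we also have
\[
F(P,Q,\lambda)=\int_0^1\!\!\int_0^1\frac{g\;d\xi\,d\tau}{(1+\xi g)P+(\lambda-g+\xi g)Q}.
\]
So $F$ is strictly decreasing in $P$ and in $Q$, and it is homogeneous of degree $-1$ in $(P,Q)$.

\begin{lemma}\label{lem:F}
If $(x,y)$ satisfies \eqref{eq:lag} and $\lambda=L(x,y)$, then
\[
F\Big(\frac1x,\frac\sigma y,\lambda\Big)=F\Big(\frac\sigma{1-y},\frac1{1-x},\lambda\Big)=\frac1\eta\qquad\text{and}\qquad\frac\sigma{1+\sigma}\le\omega\le\frac1{1+\sigma}.
\]
\end{lemma}

\begin{proof}
For $P,Q>0$, integration gives $(\lambda-1)F=\frac\lambda P\log(1+\bar u)+\frac1Q\log(1-\bar v)$. The pair $(\log(1+\bar u),\log(1-\bar v))$ equals $(-h_x,-\sigma h_y)$ for the first choice of $(P,Q)$, and $(\sigma h_y,h_x)$ for the second. So the two values of $(\lambda-1)F$ are
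\[
-\lambda xh_x-yh_y\qquad\text{and}\qquad\lambda(1-y)h_y+(1-x)h_x.
\]
These formulas hold at every point of the triangle, and they extend to $\sigma=0$ by continuity. By \eqref{eq:lag}, multiplying them by $\eta$ gives $\frac\lambda{1-x}-\frac1{1-y}$ and $\frac\lambda y-\frac1x$. Both are equal to $\lambda-1$.

The bounds on $\omega$ are trivial for $\sigma=0$. For $\sigma>0$, the equality just proved and the strict monotonicity of $F$ show that $1-y-\sigma x$ and $y-\sigma(1-x)$ have the same sign. Their sum is $1-\sigma\ge0$, so both are nonnegative, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}(ii)]
Write $t_1$ for the number $t$ in the statement, and first let $\alpha=e^{-(t_1+o(1))r}$.

\medskip\noindent\textbf{Upper bound.}
Take a minimizer $(x,y)$ for $t_1$. By Lemma~\ref{lem:F} we can choose $k\in[r,s]$ with $k/n\to1-\omega$. Let $|B_{k,l}|\le\alpha<|B_{k,l-1}|$ and $B_{k,l}=R_{i,j}$. The function $h$ is strictly monotone along the line on which $\omega$ is constant, so \eqref{eq:ld} gives $(i/r,1-j/s)\to(x,y)$. By \eqref{eq:layer} and log--concavity, both $\pi_{l-2}/\pi_{l-1}$ and $|B_{k,l-1}|/|B_{k,l}|$ tend to $\Lambda(t_1)$. Lemma~\ref{lem:layered} now gives $|\Gamma(C)|\le(\Lambda(t_1)+o(1))\alpha$.

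\medskip\noindent\textbf{Lower bound.}
Fix $\eps>0$, and fix $t_0\in(0,t_1)$ with $\log\Lambda(t_0)<\eps$. Let $\psi$ be the Lipschitz function which equals $\log\Lambda-\eps$ on $[t_0,t_1]$ and is constant on either side of this interval. Put
\[
\Phi(z)=\int_0^z\exp\psi\Big(\frac1r\log\frac1\xi\Big)\,d\xi.
\]
Then $\Phi(z)=(1+O(1/r))z\Phi'(z)$ uniformly, and $\Phi(1)<1$ for large $r$. As $\Phi(\alpha)\sim e^{-\eps}\Lambda(t_1)\alpha$, it suffices to prove that every family has $c\ge\Phi(a)$ when $r$ is large.

Suppose that this fails for infinitely many $r$, and take $S$ as in Lemma~\ref{lem:touch}. We pass to a subsequence along which
\[
\frac1r\log\frac1a\to t\in[0,\infty],\qquad\Big(\frac{i_0}r,1-\frac{j_0}s\Big)\to(x_0,y_0),\qquad\Big(\frac{i_1}r,1-\frac{j_1}s\Big)\to(x_1,y_1).
\]
Put $\lambda=e^{\psi(t)}$ and, for either splitting, $u=U/a$ and $v=V/a$. From $a<a^+\le c\le(\lambda+o(1))a$ we get $\lambda\ge1$, $t>t_0$ and $\lambda^+\to\lambda$. Then \eqref{eq:width} gives
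\begin{equation}\label{eq:uv}
1+u\le\lambda(1-v)+o(1).
\end{equation}
In particular $a^-$ and $a^+$ have the same order as $a$. If $t>t_1$, then $\Phi$ is linear on $[a^-,a^+]$, against \eqref{eq:bend}. So $t_0<t\le t_1$ and $\lambda=e^{-\eps}\Lambda(t)$. Let $(x,y)$ be a minimizer for $t$ which satisfies \eqref{eq:dini}. By \eqref{eq:bend}, both splittings satisfy
\begin{equation}\label{eq:ldbend}
\frac rp+\frac rq\le(\eta+o(1))\int_0^1\log\frac{1+\tau u}{1-\tau v}\,d\tau.
\end{equation}
The left side is at least $1$, because $i_0\le r$ and $r-i_1\le r$. So $u+v$ stays away from $0$.

We now select one splitting. Since $R_{i_0,j_0}\subseteq S$, \eqref{eq:ld} and the monotonicity of $h$ show that $x_0\le x$ or $y_0\ge y$.
\begin{itemize}
\item If $x_0\le x$, take the right splitting. We must have $y_1\le y$, for otherwise \eqref{eq:ld} gives $U+V\le|R_{i_0+1,j_1}|=o(a)$. Put $(P_0,Q_0)=(1/x,\sigma/y)$.
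\item Otherwise $y_0\ge y$, and we take the left splitting. We must have $x_1\ge x$, for otherwise $U+V\le|R_{i_1,j_0+1}|=o(a)$. Put $(P_0,Q_0)=(\sigma/(1-y),1/(1-x))$.
\end{itemize}
In both cases $P=r/p$ and $Q=r/(q+1)$ satisfy $P\ge(1-o(1))P_0$ and $Q\ge(1-o(1))Q_0$. By \eqref{eq:split}, $(u,v)$ is proportional to $(P,Q)$. With $\lambda'=e^{\eps/2}\lambda$, \eqref{eq:uv} gives $u+\lambda'v\le\lambda'-1$ for large $r$. Hence the integral in \eqref{eq:ldbend} is at most $(P+Q)F(P,Q,\lambda')$. In the limit we obtain
\[
1\le\eta F(P_0,Q_0,\lambda')<\eta F(P_0,Q_0,\Lambda(t)),
\]
which contradicts Lemma~\ref{lem:F}.

\medskip\noindent\textbf{Densities close to one.}
Let $1-\alpha=e^{-(t_1+o(1))r}$. If $|S|=\alpha$, then the complement $T$ of $\Gamma(S)$ has $|\Gamma(T)|\le1-\alpha$. The lower bound, applied to subfamilies of $T$, gives $|T|\le(1/\Lambda(t_1)+o(1))(1-\alpha)$. Conversely, the upper bound provides a layered $T$ with $|T|=(1/\Lambda(t_1)-o(1))(1-\alpha)$ and $|\Gamma(T)|\le1-\alpha$. Enlarge $\Gamma(T)$ layer by layer to density $1-\alpha$, and let $C$ be the complement of the result. Then $\Gamma(C)$ misses $T$. After reversing $[n]$, the family $C$ is layered, with $n-k$ in place of $k$.
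\end{proof}

\subsection{An example where layered families are not optimal}\label{sub:ex}

We return to ordinary cardinalities. The Kruskal--Katona theorem states that, if $|S|=\sum_{i=0}^t\binom{a_i}{r-i}$ with $a_0>\dots>a_t\ge r-t\ge1$, then $|\Delta(S)|\ge\sum_{i=0}^t\binom{a_i}{r-i-1}$. The family is \emph{extremal} if equality holds. F\"uredi and Griggs \cite[Theorem 2.1]{FG} (see also \cite{SV}) proved that an extremal family has $|\Delta^j(S)|=\sum_{i=0}^t\binom{a_i}{r-i-j}$ for all $j$. The idea of using extremal families other than the colex segments in the Johnson graph is taken from \cite[Section 6]{DSV}, where the families obtained are layered.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Fix $v\ge2r+\binom{r-1}2$ and an $r$--set $K\subset[v]$, and let
\[
S=\Big\{X\in\tbinom{[v]}r:|X\cap K|\le r-2\Big\}.
\]
With $g=v-2r+1$ we have
\[
|S|=\binom vr-r(v-r)-1=\sum_{i=1}^{r-2}\binom{v-i}{r-i+1}+\binom g2+\binom{g-\binom{r-1}2}1.
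\]
The Kruskal--Katona bound is then $\binom v{r-1}-r=|\Delta(S)|$, so $S$ is extremal. The only $r$--subset of $[v]$ outside $\Gamma(S)$ is $K$. Hence
\[
|\Gamma(S)|=\binom vr-1+(n-v)|\Delta(S)|.
\]
Let $T$ be the complement of $\Gamma(S)$. Suppose that a layered family $C$ has $|C|=|T|$ and $|\Gamma(C)|\le|\Gamma(T)|$. Since $|\Gamma(T)|\le N-|S|$, there is a family $S'$ disjoint from $\Gamma(C)$ with $|S'|=|S|$. The complement $E$ of $C$ contains $\Gamma(S')$, and $|E|=|\Gamma(S)|$.

Let $V$ be the union of the members of $S'$. Then $|V|\le r|S|$ and $|E|\ge(n-|V|)|\Delta(S')|$. For large $n$ this forces $S'$ to be extremal, so its iterated shadows have the same cardinalities as those of $S$. As $r\ge4$, it follows that $|V|=v$ and that every pair in $V$ lies in a member of $S'$.

Since $C$ is layered, $E_l\subseteq E\subseteq E_{l-1}$ for some $l$, where $E_l=\{X:|X\cap A|\ge l\}$ and $\emptyset\ne A\subsetneq[n]$. If $E_l$ were empty, then all members of $E$ would contain $A$, or all would be contained in $A$. This is impossible, because the members of $\Gamma(S')$ cover $[n]$ and have no common element. So $E_l\ne\emptyset$, and $|E_l|=O(n)$ gives $l\in\{r-1,r\}$ and $|A|=o(n)$.

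Now $\Gamma(S')\subseteq E_{l-1}$ implies $S'\subseteq E_l$. Thus $V\subseteq A$ if $l=r$, and $|V\setminus A|\le1$ if $l=r-1$. In both cases $\binom Vr\subseteq E_l\subseteq E$. Therefore
\[
|E|\ge\binom vr+(n-v)|\Delta(S')|>|\Gamma(S)|,
\]
a contradiction.
\end{proof}

\section{The key lemma}\label{sec:key}

We now prove Lemma~\ref{lem:key}. The plan is to express $S$ through unions and intersections of balls, and then to move one of these balls.

\subsection{Diagrams and corners}

For a cell $z=(i,j)\in[r]\times[s]$ and a set $X\subseteq[n]$ of any size, put
\[
d_z(X)=|X\cap[r-i+j]|-(r-i),
\]
so that an $r$--set lies in $R_{i,j}$ exactly when $d_z\ge1$. The \emph{diagram} of $X=\{x_1<\dots<x_r\}$ is the set of cells with $d_z(X)\le0$. It is the Young diagram whose $i$--th row has length $x_{r+1-i}-(r+1-i)$. Under this standard bijection, a family is shifted if and only if it is closed under taking subdiagrams. A \emph{corner} of a diagram is a cell which is last in its row and in its column.

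Let $\mathcal M$ be the set of minimal diagrams of sets outside $S$, and let $Z$ be the set of all their corners. Define, for every $X\subseteq[n]$,
\begin{equation}\label{eq:f}
f(X)=\min_{M\in\mathcal M}\ \max_{z\text{ corner of }M}d_z(X).
\end{equation}
Level sets will always be taken inside $\binom{[n]}r$. A diagram contains $M$ if and only if it contains the corners of $M$, so $S=\{f\ge1\}$.

We also have $\Gamma(S)=\{f\ge0\}$. One inclusion holds because each $d_z$, and hence $f$, changes by at most one along an edge. For the other, note that $[r]\in S$. If $X\ne[r]$, let $X'$ be obtained by replacing $\max X$ with the least element outside $X$. Then $d_z(X')=\min\{d_z(X)+1,i,j\}$, so $f(X)\ge0$ implies $X'\in S$.

Let $i_0$ be the first row and $j_0$ the first column which meet $Z$. Let $(i_0,j_1)$ be the last cell of $Z$ in row $i_0$, and let $(i_1,j_0)$ be the last cell of $Z$ in column $j_0$. Every $M\in\mathcal M$ contains $(i_0,j_0)$, so $R_{i_0,j_0}\subseteq S$.

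If $(i_0,j_0)$ is a corner of some $M\in\mathcal M$, then $M$ has no other corner, since it would lie in an earlier row or column. So $M$ is contained in every member of $\mathcal M$. Hence $\mathcal M=\{M\}$, $S=R_{i_0,j_0}$ and $(i_1,j_1)=(i_0,j_0)$. Otherwise $i_1>i_0$ and $j_1>j_0$.

\subsection{The two splittings}

Put $z=(i,j)=(i_0,j_1)$, $k=r-i+j$, $p=i$ and $q=s-j$. Let
\[
d^-(X)=|X\cap[k-1]|-(r-i),\qquad d^+(X)=d^-(X)+1,
\]
and let $f^\pm$ be obtained by replacing every occurrence of $d_z$ in \eqref{eq:f} with $d^\pm$. Then $f^-\le f^+\le f^-+1$. Moreover $f(X)=f^+(X)$ if $k\in X$, and $f(X)=f^-(X)$ otherwise. Define
\[
S^\pm=\{f^\pm\ge1\},\qquad c^\pm=|\{f^\pm\ge0\}|.
\]
The weak inequalities in \eqref{eq:order} follow at once. Also $c^\pm\ge|\Gamma(S^\pm)|$, since $f^\pm$ changes by at most one along an edge.

For $t\in\{0,1\}$ let $E_t=\{f^+\ge t>f^-\}$. Every $X\in E_t$ has $d^+(X)=t$, that is,
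\begin{equation}\label{eq:trace}
|X\cap[k-1]|=r-i+t-1.
\end{equation}
Among the $r$--sets satisfying \eqref{eq:trace}, membership in $E_t$ depends only on $X\cap[k-1]$. To see this, let $z'=(i',j')\in Z\setminus\{z\}$. If $r-i'+j'<k$, then this trace determines $d_{z'}(X)$. If $r-i'+j'\ge k$, then $i'>i$ by the choice of $z$, and \eqref{eq:trace} gives $d_{z'}(X)\ge t$.

Consequently, each trace which occurs in $E_t$ occurs with all its completions by $p+1-t$ elements of $\{k,\dots,n\}$, an interval of size $p+q+1$. So the proportion of members of $E_t$ which contain $k$ is $(p+1-t)/(p+q+1)$. These are exactly the members with $f\ge t$. For $t=1$ and $t=0$ this says that
\[
a-a^-=\frac p{p+q+1}(a^+-a^-),\qquad c-c^-=\frac{p+1}{p+q+1}(c^+-c^-),
\]
which is \eqref{eq:split}.

Let $M\in\mathcal M$ have $z$ as a corner, and let $X\notin S$ be the set with diagram $M$. Since $z$ is a corner, $d^+(X)=1$. Every other member of $\mathcal M$ has a corner outside $M$. So $X\in S^+$, which gives $a<a^+$, and then $a^-<a$ by \eqref{eq:split}.

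The sets in $S^+\setminus S$ have $d^+\ge1>d_z$, so they lie in $R_{i+1,j}\setminus R_{i,j}$. The sets in $S\setminus S^-$ have $d_z\ge1$. Finally $d^-([r])=\min\{i,j-1\}$, so $[r]\in S^-$ if $j\ge2$. This proves (i).

For (ii), put $X^*=\{n+1-x:x\in[n]\setminus X\}$. This map is an isomorphism from $J(n,r)$ to $J(n,s)$ which transposes diagrams. The right splitting of $S^*$ therefore gives the left splitting of $S$. We note that the function \eqref{eq:f} of $S^*$ satisfies
\begin{equation}\label{eq:star}
f^*(X^*)=f(X)+r-|X|\qquad(X\subseteq[n]).
\end{equation}

\subsection{The sum of the widths}

Assume that $i_1>i_0$ and $j_1>j_0$. Then $k'=r-i_1+j_0+1$ is smaller than $k=r-i_0+j_1$. We use two properties of $f$: adding an element to a set raises $f$ by $0$ or $1$, and replacing $k$ by $k'$ does not lower $f$. Put
\[
W=\{X\in\partial S:f(X\triangle\{k\})\ne0\},\qquad W'=\{X\in\partial S:f(X\triangle\{k'\})=0\}.
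\]
The width of the right splitting counts the sets $X\in\partial S$ with $f^+(X)=1$ or $f^-(X)=-1$. In the first case $k\notin X$ and $f(X\cup\{k\})\ge1$. In the second, $k\in X$ and $f(X\setminus\{k\})\le-1$. So this width is at most $|W|$. By \eqref{eq:star}, adding or removing $k'$ changes $f^*(X^*)$ exactly when it does not change $f(X)$. So the width of the left splitting is at most $|W'|$.

Let $X\in W\cap W'$. If $X$ contained neither $k$ nor $k'$, we would have $f(X\cup\{k\})>f(X\cup\{k'\})$. If it contained both, we would have $f(X\setminus\{k'\})>f(X\setminus\{k\})$. Both are impossible, so $Y=X\triangle\{k,k'\}$ is an $r$--set. The two properties of $f$ give
\[
f(X\setminus\{k'\})\le f(Y)\le f(X)\quad\text{if }k'\in X,\qquad f(X)\le f(Y)\le f(X\cup\{k'\})\quad\text{if }k\in X.
\]
In either case $f(Y)=0$. Since $Y\triangle\{k\}=X\triangle\{k'\}$ and $Y\triangle\{k'\}=X\triangle\{k\}$, the set $Y$ lies in $\partial S\setminus(W\cup W')$. The map $X\mapsto Y$ is injective, so $|W|+|W'|\le|\partial S|$. This proves (iii) and completes the proof of Lemma~\ref{lem:key}.\qed

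\section{Unicity of the balls}\label{sec:uni}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
Let $|S|=\beta_m$ and $|\Gamma(S)|=\beta_{m+2}$. The complement $T$ of $\Gamma(S)$ has cardinality $\beta_{n-m-2}$. By Theorem~\ref{thm:mid}, $T$ is optimal and $S$ is the complement of $\Gamma(T)$. So unicity for $n-m-2$ implies unicity for $m$. We may therefore assume that $2m+2\le n$, that is, $a+c\le N$.

\medskip\noindent\textbf{Shifted families.}
Let $S$ be shifted and different from $H_m$. For the splitting of Lemma~\ref{lem:choice}, Theorem~\ref{thm:mid} and \eqref{eq:order} give $c^+\ge\Psi(a^+)$ and $c^-\ge\max\{\Psi(a^-),a^+\}$. Since $c=\Psi(a)$, equality holds in \eqref{eq:two}. Hence $n=2r$ and $m=2t$, with $j_0=t\le i_0\le i_1=t+1$. In particular $X\mapsto X^*$ is an automorphism.

If $i_0=t+1$, then $S=R_{t+1,t}=H_m^*$. Suppose instead that $i_0=t$. The same argument for $S^*$ gives $j_1=t+1$. In the notation of Section~\ref{sec:key}, the only cells of $Z$ in the first $t$ rows or the first $t$ columns are then $(t,t+1)$ and $(t+1,t)$. A member of $\mathcal M$ with corner $(t,t+1)$ is properly contained in the square of side $t+1$, while a member with a corner other than these two cells would contain that square. So $Z$ consists of these two cells. Thus $S$ is the union or the intersection of $R_{t,t+1}$ and $R_{t+1,t}$. These are distinct families of cardinality $\beta_m$, so $|S|\ne\beta_m$, a contradiction.

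\medskip\noindent\textbf{General families.}
Every optimal family is turned into a shifted one by a sequence of shifts, and it stays optimal along the way. So it is enough to show that, if $S$ is optimal and $T_{xy}S=B$ is isomorphic to $H_m$, then $S$ is isomorphic to $B$.

Write $B=\{X:|X\cap K|\ge l\}$. Since $\Gamma(B)\ne\binom{[n]}r$, we have $l\ge2$ and $r-l\le n-|K|-2$. We may assume that $S\ne B$, which forces $x\in K$ and $y\notin K$. By \eqref{eq:shift} and optimality, $T_{xy}\Gamma(S)=\Gamma(B)$.

For $e\in\{1,2\}$, let $A_e$ be the family of $(r-1)$--subsets of $[n]\setminus\{x,y\}$ with $l-e$ elements in $K$. For each $Y\in A_1$, exactly one of $Y\cup\{x\}$ and $Y\cup\{y\}$ lies in $S$, and on all other sets $S$ agrees with $B$. For each $Y\in A_2$, exactly one of these two extensions lies in $\Gamma(S)$. In both cases we call the added element the \emph{type} of $Y$.

A member of $A_1$ and a member of $A_2$ which are adjacent in $J(n,r-1)$ have the same type. Moreover, two adjacent members $Y,Y'$ of $A_1$ have a common neighbour in $A_2$. If they differ inside $K$, add to $Y\cap Y'$ an element outside $K\cup Y\cup\{y\}$. If they differ outside $K$, remove from $Y\cup Y'$ an element of $K$. Since $A_1$ induces a connected subgraph, all its members have the same type. So $S$ is the image of $B$ under the transposition of $x$ and $y$.
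\end{proof}

\section{Final remarks}\label{sec:final}

We have not determined $\mu_{n,r}(a)$ exactly for every $a$. In the middle layers, Theorem~\ref{thm:mid} gives only a lower bound between consecutive values $\beta_m$, and we do not know whether a layered family is always optimal there. In the other layers, Theorem~\ref{thm:dense} does not identify which balls are optimal, and Corollary~\ref{cor} leaves out the very small and very large cardinalities. The example of Subsection~\ref{sub:ex} lies in this excluded range. It shows that an exact solution there must take into account the extremal families studied in \cite{SV}.

We believe that the following interpolated form of Conjecture~\ref{conj} survives for all parameters. Let $\Psi_k$ be the piecewise linear function through $(0,0)$, $(N,N)$ and the points $(|B_{k,l}|,|B_{k,l-1}|)$ for which $B_{k,l}$ is a ball.

\begin{conjecture}
Every $S\subseteq\binom{[n]}r$ satisfies $|\Gamma(S)|\ge\min_{1\le k\le n-1}\Psi_k(|S|)$.
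\end{conjecture}

For $r\ge 3$ and $n\in\{2r,2r+1\}$ this follows from Theorem~\ref{thm:mid}, since $\Psi\ge\Psi_r$ by concavity.

\end{document}
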